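\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\up}{{\uparrow}}
\newcommand{\Up}{{\Uparrow}}
\newcommand{\Coag}{\mathrm{Coag}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\br}{\mathbf{r}}
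\newcommand{\dens}{\mathsf{d}}

\title{Nested $\Xi$-coalescents:\\ Arbitrary mergers on arbitrary hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $V$ be a finite partially ordered set. We study families of partitions of $\N$ indexed by $V$, in which lower partitions refine higher ones, and we classify all nondecreasing Markov processes with exchangeable semigroup on this space. Any number of mergers may occur at once, at any number of levels. Every jump is either an isolated binary merger, or a hierarchical paintbox event confined to the intersection of some blocks of higher levels. The law of the process corresponds bijectively to one Kingman coefficient per level and one measure per type of confinement. When $V$ is a forest, which covers hierarchies of any depth and any number of gene trees in a species tree, we determine exactly which paintboxes produce the same event. The case of two levels gives the nested version of $\Xi$-coalescents proposed by Blancas, Duchamps, Lambert and Siri-J\'egousse, and contains their classification of simple nested coalescents. We also show that the process comes down from infinity if and only if all its marginal coalescents do.
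\end{abstract}

\section{Introduction}

Genealogies often come one inside another. Gene lineages can find a common ancestor only while they belong to the same species, and the multispecies coalescent is built on this constraint \cite{Mad,DR}. Many situations involve more than two trees. A species tree is usually inferred from several loci. Genes may be carried by parasites which are themselves carried by hosts. A lineage may also be constrained by two groupings, neither of which refines the other. In all these cases the state of the ancestral process is a family of partitions of the sample, and the constraints form a partial order on this family.

For a single partition, the possible neutral models are known. Kingman's coalescent \cite{Kin} has binary mergers, the $\Lambda$-coalescents of Pitman \cite{Pit} and Sagitov \cite{Sag} have one multiple merger at a time, and the $\Xi$-coalescents of M\"ohle and Sagitov \cite{MS} and Schweinsberg \cite{SchXi} exhaust all exchangeable and consistent Markov coalescents. For a gene partition nested in a species partition, Blancas, Duchamps, Lambert and Siri-J\'egousse \cite{BDLS} obtained the counterpart of the $\Lambda$ classification. They assume that the process is \emph{simple}, meaning that a jump creates at most one new block in each partition, and they suggest the $\Xi$ case as a further problem. Their assumption rules out, for instance, the transition
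\[
\begin{pmatrix}\{1,2\}\{3,4\}\{5,6\}\\ \{1\}\{2\}\{3\}\{4\}\{5\}\{6\}\end{pmatrix}
\longrightarrow
\begin{pmatrix}\{1,2,3,4\}\{5,6\}\\ \{1,3\}\{2,4\}\{5,6\}\end{pmatrix},
\]
where two gene mergers take place in a newly formed species and a third one in a species that does not merge.

In this paper we remove the assumption of simplicity, the restriction to two partitions, and the requirement that the partitions be comparable. Theorem~\ref{thm:main} classifies the exchangeable Markov coalescents on any finite partially ordered family of partitions. The central step is a rigidity property of the jump measure, which is in general infinite. Unless a jump is a single binary merger, it singles out at most one block per level, all its mergers take place strictly inside these blocks, and they have positive density there (Proposition~\ref{prop:location} and Lemma~\ref{lem:density}).

Let us place this among related results. Later work on nested coalescents has dealt with particular models, notably the speed at which the nested Kingman coalescent comes down from infinity \cite{BRSS,LS}. Duchamps \cite{Duc} classified two-level nested fragmentations under branching assumptions, by means of a bivariate paintbox. In multitype coalescents \cite{JKR,FM} the blocks carry types from a fixed set, whereas here the containers of the blocks themselves coalesce. Crane and Towsner \cite{CT} give a Poissonian construction of exchangeable Feller processes on very general combinatorial spaces, and a L\'evy--It\^o decomposition when the space has the $n$-disjoint amalgamation property for all $n$. Partitions lack this property, since the relations $1\sim2$, $2\sim3$ and $1\not\sim3$ have no common extension. Our decomposition is in the spirit of theirs but does not follow from it.

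The passage from the process to a jump measure and back follows \cite{Ber,BDLS}. To describe the ergodic jumps we use the representation of exchangeable arrays indexed by a partial order due to Jung, Lee, Staton and Yang \cite{JLSY} (see also \cite{AP,CT2}), together with Aldous's device of marking blocks with independent uniform variables \cite{Ald}.

\paragraph{Organization of the article.}
Section~\ref{sec:statement} describes the result, first for two levels, and fixes notation. The processes are defined and the theorems are stated in Section~\ref{sec:def}. Section~\ref{sec:proof} proves existence and uniqueness of the characteristics, and Section~\ref{sec:poisson} constructs a process from given characteristics. Section~\ref{sec:forest} identifies the paintboxes on a forest. Section~\ref{sec:cdi} deals with coming down from infinity.

\section{Overview of results and notation}\label{sec:statement}

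\subsection{Results and examples}\label{sec:examples}

Let $\Delta$ be the set of nonincreasing sequences $\br=(r_l)_{l\ge1}$ of nonnegative numbers with sum at most $1$, and write $\|\br\|^2=\sum_l r_l^2$. In a $\Xi$-coalescent, each pair of blocks merges at some rate $a\ge0$. In addition, at rate $\nu(d\br)$, every block independently falls in box $l$ with probability $r_l$, stays alone with the remaining probability, and blocks in the same box merge. The only constraint on the measure $\nu$ on $\Delta\setminus\{0\}$ is $\int\|\br\|^2\,d\nu<\infty$.

With a species partition and a gene partition, we will prove that there are exactly four kinds of jumps.
\begin{enumerate}[(1)]
\item Each pair of species merges at rate $a_s$, with no gene merger.
\item Each pair of genes in the same species merges at rate $a_g$.
\item In each species separately, at rate $\nu_g(d\br)$, the genes merge according to $\br\in\Delta\setminus\{0\}$.
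\item At rate $\nu_s(d\theta)$, all species are affected at once by a \emph{two-level paintbox} $\theta=(p_k,\mu_k)_{k\ge0}$.
\end{enumerate}
In (4), $(p_k)$ is a probability vector. Each $\mu_k$ is the law of a pair $(\bb,\br)\in[0,1]^\N\times\Delta$ with $\sum_l(b_l+r_l)\le1$, and $\bb=0$ under $\mu_0$. Every species independently draws a colour $k$ with probability $p_k$, then a pair $(\bb,\br)$ from $\mu_k$. Species with the same colour $k\ge1$ merge. Each gene of the species then independently falls in the \emph{shared} box $(k,l)$ with probability $b_l$, falls in the $l$-th \emph{private} box of its species with probability $r_l$, or stays alone. Genes in the same box merge. The constraints are
\begin{equation}\label{eq:twolevel}
\begin{gathered}
\int\nu_g(d\br)\,\|\br\|^2<\infty,\qquad \int\nu_s(d\theta)\sum_{k\ge1}p_k^2<\infty,\\
\int\nu_s(d\theta)\sum_{k\ge0}p_k\int\mu_k(d\bb,d\br)\,\big(\|\bb\|^2+\|\br\|^2\big)<\infty .
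\end{gathered}
\end{equation}
For example, $p_0=1$ describes a bottleneck which hits all species together and merges none of them.

The general case has the same form. A jump is either a single binary merger, or it has a \emph{location}, which is an intersection of blocks, possibly the whole population. The blocks below the location choose boxes, and a box may belong to the whole location or to any intersection of smaller blocks containing those that choose it. Here are three examples.

\emph{A hierarchy of depth $d$.} The location is the whole population or one block of one of the $d-1$ coarser partitions. There are $d$ Kingman coefficients and $d$ measures.

\emph{Several loci.} With $m$ gene partitions in one species partition, there are $m+1$ coefficients and two measures. One lives on $\Delta^m\setminus\{0\}$ and governs the events that affect one species, possibly at several loci. The other governs global events.

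\emph{Two unrelated groupings.} Let a gene partition refine two partitions, whose blocks we call rows and columns. There are four measures, for events located in a cell, in a row, in a column, or in the whole array. Take a Borel function $h:[0,1]^2\to[0,1]$ and independent uniform variables $U_i,U'_j,U_{ij}$, and merge all genes of the cell $(i,j)$ when $U_{ij}\le h(U_i,U'_j)$. This is a global event, whose law is that of the bipartite random graph with kernel $h$. So the parameter space contains the bipartite graphons. In such cases we identify paintboxes that have the same law, and we do not give a normal form for them.

\subsection{Notation}\label{sec:notation}

Fix a finite partially ordered set $V$, whose elements are called \emph{levels}. Put $\up v=\{w:w\ge v\}$ and $\Up v=\{w:w>v\}$. An \emph{up-set} is a possibly empty set $C\subseteq V$ with $\up v\subseteq C$ for all $v\in C$. We call $V$ a \emph{forest} if every $\up v$ is totally ordered.

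For a set $S$, let $\cN_S$ be the set of families $\pi=(\pi^v)_{v\in V}$ of partitions of $S$ such that $\pi^v$ is finer than $\pi^w$ whenever $v\le w$. We write $\cN_n$ if $S=[n]=\{1,\dots,n\}$ and $\cN_\infty$ if $S=\N$. The latter is compact for the topology generated by the restrictions $\pi\mapsto\pi_{|n}$. States are ordered by coarsening, level by level. For an injection $\sigma:S'\to S$, we define $\sigma(\pi)\in\cN_{S'}$ by putting $i$ and $j$ together at level $v$ when $\sigma(i)$ and $\sigma(j)$ are together in $\pi^v$. The number of blocks of $\pi^v$ is $|\pi^v|$.

\paragraph{Lineages.}
A \emph{lineage} of level $v$ is an element $x$ of $\N^{\up v}$. With two levels, these are the species $i$ and the genes $(i,j)$. The \emph{ancestors} of $x$ are its restrictions $x|_w:=x|_{\up w}$ for $w\ge v$, including $x$ itself. A \emph{pair} is a set of two distinct lineages of the same level $v$. They are \emph{siblings} if they agree on $\Up v$. For a set $F$ of lineages, $\bar F$ denotes the set of all their ancestors, and $F$ is \emph{closed} if $\bar F=F$. An \emph{isomorphism} between closed sets is a bijection that preserves levels and commutes with taking ancestors. The \emph{window} $I_n$ is the closed set of lineages with all coordinates in $[n]$.

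Let $G=G(V)$ be the countable group of bijections $\gamma$ of $\N^V$ of the form
\[
(\gamma\omega)_v=\gamma_{v,\,\omega|_{\Up v}}(\omega_v),
\]
where the $\gamma_{v,y}$ are finitely supported permutations of $\N$, all but finitely many equal to the identity. This is a finitary generalized wreath product \cite{BPRS}. The same formula makes $G$ act on $\N^C$ for every up-set $C$, compatibly with restriction.

\begin{lemma}\label{lem:hom}
Every isomorphism $\varphi$ between finite closed sets is the restriction of an element of $G$.
\end{lemma}
\begin{proof}
For $x$ of level $v$ in the domain, set $\gamma_{v,x|_{\Up v}}(x_v)=\varphi(x)_v$. Since $\varphi$ maps siblings to siblings, this defines finitely many finite partial injections. Extend them to finitely supported permutations. Then $(\gamma x)_w=\varphi(x|_w)_w=\varphi(x)_w$ for all $w\ge v$.
\end{proof}

\paragraph{Recipes.}
A \emph{recipe} $z$ consists of an equivalence relation on the lineages of each level, such that $x\sim y$ implies $x|_w\sim y|_w$ for all higher levels $w$. The recipes form a compact space $\cZ$ on which $G$ acts. A pair $e=\{x,y\}$ \emph{merges} in $z$ if $x\sim y$, and $M_e$ is the set of such $z$. Choosing a maximal level at which the coordinates of $x$ and $y$ differ, we see that
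\begin{equation}\label{eq:sib}
\text{for every pair $e$, there is a pair of siblings $e'\subseteq\bar e$ with $M_e\subseteq M_{e'}$.}
\end{equation}
Let $\mathbf 0$ be the recipe in which nothing merges. For a pair of siblings $e$, let $z_e$ be the recipe in which only $e$ merges. Put $\mathtt K_v=\sum_e\delta_{z_e}$, the sum being over pairs of siblings of level $v$.

For $\pi\in\cN_n$ and $i\in[n]$, let $x_\pi^v(i)$ be the lineage of level $v$ whose $w$-coordinate is the least element of the block of $\pi^w$ containing $i$. Then $x^v_\pi(i)=x^v_\pi(j)$ if and only if $i$ and $j$ are together in $\pi^v$. Define $\Coag(\pi,z)\in\cN_n$ by putting $i$ and $j$ together at level $v$ when $x_\pi^v(i)\sim x_\pi^v(j)$ in $z$. This state is coarser than $\pi$, it depends only on the restriction $z_{|n}$ of $z$ to $I_n$, and
\begin{equation}\label{eq:restr}
\Coag(\pi,z)_{|m}=\Coag(\pi_{|m},z),\qquad m\le n.
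\end{equation}

\paragraph{Paintboxes.}
Let $\cU_v$ be the set of up-sets contained in $\up v$, and $\cU_v^*=\cU_v\setminus\{\emptyset\}$. A \emph{paintbox} on $V$ is a family $f$ of Borel maps
\[
f_v:[0,1]^{\cU_v^*}\longrightarrow\cU_v\times\N,\qquad v\in V.
\]
It produces a random recipe as follows. Take independent uniform variables $U_\beta$, indexed by all $\beta\in\N^C$ and all nonempty up-sets $C$. A lineage $x$ of level $v$ gets the \emph{colour} $(C,l)=f_v\big((U_{x|_D})_{D\in\cU_v^*}\big)$ and falls in the \emph{box} $(x|_C,l)$ of level $v$. We say that this box is \emph{owned} by $x|_C$. Two lineages of level $v$ merge if, for every $w\ge v$, their ancestors of level $w$ are in the same box. The paintbox is \emph{proper} if almost surely any two lineages in the same box merge.

Two paintboxes are \emph{equivalent} if their recipes have the same law. We identify an equivalence class $\theta$ with this law $P_\theta$. We write $\lambda_v(\theta)$ for the probability that a given pair of siblings of level $v$ merges, and $\lambda=\sum_v\lambda_v$.

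\paragraph{Locations.}
For an up-set $A$, let $V_A=\{v:A\subseteq\Up v\}$ be the set of levels strictly below all of $A$. In particular $V_\emptyset=V$. Let $\cA$ be the set of up-sets $A$ with $V_A\neq\emptyset$. A \emph{location} is an element $\alpha\in\N^A$ with $A\in\cA$, and we put $\bar\alpha=\{\alpha|_w:w\in A\}$. A lineage $x$ is \emph{inside} $\alpha$ if its level is in $V_A$ and $x|_A=\alpha$.

Deleting the coordinates in $A$ identifies the lineages inside $\alpha$ with the lineages of the ordered set $V\setminus A$ whose level is in $V_A$. This gives a bijection $\iota_\alpha$ from the recipes on $V\setminus A$ in which only levels in $V_A$ merge, onto the recipes on $V$ in which only lineages inside $\alpha$ merge. Let $E_A$ be the set of classes $\theta$ of paintboxes on $V\setminus A$ such that $\lambda(\theta)>0$ and almost surely only levels in $V_A$ merge. By Proposition~\ref{prop:ergodic} below, $E_A$ is a Borel set of probability measures. For $\theta\in E_A$, let $P_{\theta,\alpha}$ be the image of $P_\theta$ by $\iota_\alpha$.

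\section{General nested exchangeable coalescents}\label{sec:def}

We keep the notion of exchangeability of \cite{BDLS}, namely invariance under injections, and impose nothing on the jumps.

\begin{definition}\label{def:coal}
A \emph{$V$-coalescent} is a time-homogeneous Markov process $\cR=(\cR(t),\,t\ge0)$ in $\cN_\infty$, with laws $(\P_\pi)_{\pi\in\cN_\infty}$ and nondecreasing c\`adl\`ag paths, such that for all $\pi$, $t$ and all injections $\sigma:\N\to\N$, the law of $\sigma(\cR(t))$ under $\P_\pi$ is the law of $\cR(t)$ under $\P_{\sigma(\pi)}$.
\end{definition}

As for two levels \cite{BDLS,Duc}, this amounts to sampling consistency.

\begin{lemma}\label{lem:proj}
A process with nondecreasing c\`adl\`ag paths is a $V$-coalescent if and only if each restriction $\cR_{|n}$ is a continuous-time Markov chain, with jump rates $q(\cdot,\cdot)$ that do not depend on the initial state and satisfy, for all injections $\sigma:[m]\to[n]$,
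\begin{equation}\label{eq:cons}
q(\sigma(\pi),\varrho)=\sum_{\pi':\,\sigma(\pi')=\varrho}q(\pi,\pi'),\qquad \pi\in\cN_n,\quad \varrho\in\cN_m\setminus\{\sigma(\pi)\}.
\end{equation}
\end{lemma}
\begin{proof}
Let $\pi,\pi'\in\cN_\infty$ agree on $[n]$. Glue two copies of $\N$ along $[n]$, and take at each level the equivalence relation generated by $\pi$ on the first copy and $\pi'$ on the second. After relabelling, we get a state $\pi^*$ and injections $\sigma,\sigma'$ fixing $[n]$ pointwise, with $\sigma(\pi^*)=\pi$ and $\sigma'(\pi^*)=\pi'$. For a $V$-coalescent, $\cR_{|n}(t)$ therefore has the same law under $\P_\pi$, $\P_{\pi^*}$ and $\P_{\pi'}$. Hence $\cR_{|n}$ is Markov, with right-continuous paths in a finite space. Extending an injection $[m]\to[n]$ to $\N$ and differentiating at $t=0$ gives \eqref{eq:cons}.

Conversely, \eqref{eq:cons} says that $\sigma(\cR_{|n})$ is a Markov chain with the same rates as $\cR_{|m}$. An injection of $\N$ maps each $[m]$ into some $[n]$, which gives the required invariance. The Markov property passes from the restrictions to $\cR$ by a monotone class argument.
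\end{proof}

The rates $q$ determine the law of $\cR$. By \eqref{eq:cons} for permutations, they make sense on $\cN_S$ for any finite set $S$. Our main result describes all possible rates.

\begin{theorem}\label{thm:main}
For every $V$-coalescent there are unique numbers $a_v\ge0$, $v\in V$, and unique measures $\nu_A$ on $E_A$, $A\in\cA$, such that
\begin{equation}\label{eq:int}
\int_{E_A}\lambda(\theta)\,\nu_A(d\theta)<\infty\qquad\text{for all }A\in\cA,
\end{equation}
and such that the jump rates are
\begin{equation}\label{eq:rates}
q(\pi,\pi')=\nu\big(\{z:\Coag(\pi,z)=\pi'\}\big),\qquad \pi\neq\pi'\in\cN_n,\quad n\ge1,
\end{equation}
where
\begin{equation}\label{eq:nu}
\nu=\sum_{v\in V}a_v\,\mathtt K_v+\sum_{A\in\cA}\ \sum_{\alpha\in\N^A}\int_{E_A}\nu_A(d\theta)\,P_{\theta,\alpha}.
\end{equation}
Conversely, every family $((a_v),(\nu_A))$ satisfying \eqref{eq:int} arises from a $V$-coalescent, which is unique in law.
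\end{theorem}

If $V$ is a forest, then $A\in\cA$ is either empty or equal to $\up w$ for a non-minimal level $w$. In both cases $E_A$ is simply the set of nontrivial paintbox classes on the forest $V_A$. We now describe these classes by iterated probability measures.

Let $W$ be a finite forest. Add a top level $\top$ with a single lineage, which is an ancestor of all others. For $u\in W\cup\{\top\}$, let $\ch(u)$ be the set of levels immediately below $u$. Define, starting from the minimal levels,
\[
\mathsf C_v=\{*\}\cup\{(u,l):v<u\le\top,\ l\in\N\},\qquad H_u=\prod_{v\in\ch(u)}\cM_1(\mathsf C_v\times H_v),
\]
where $\cM_1$ denotes the space of probability measures and an empty product is a point. An element of $H_\top$ is called a \emph{recursive paintbox}. It is given to the top lineage as its \emph{state}. A lineage of level $u$ in state $\eta\in H_u$ gives each of its children of level $v\in\ch(u)$ an independent pair (colour, state) with law $\eta_v$. A lineage $x$ of colour $(u,l)$ falls in the box $(x|_u,l)$, and a lineage of colour $*$ has a box to itself. Mergers and properness are defined from the boxes as before.

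Let $\eta\in H_u$ and $v<u$. A label $l$ is \emph{used} at level $v$ if a given descendant of level $v$ of a lineage in state $\eta$ has colour $(u,l)$ with positive probability. A \emph{renaming} is a family $\varphi=(\varphi_v)_{v<u}$ of maps $\N\to\N$, each injective on the labels used at its level. We write $\varphi\eta$ for the state obtained by replacing, throughout $\eta$, each colour $(u,l)$ of level $v$ by $(u,\varphi_v(l))$. Define relations $\approx_u$ on $H_u$ recursively: $\eta\approx_u\eta'$ if there is a renaming $\varphi$ such that
\begin{equation}\label{eq:approx}
(\varphi\eta)_v(\{c\}\times B)=\eta'_v(\{c\}\times B)
\end{equation}
for all $v\in\ch(u)$, all $c\in\mathsf C_v$ and all Borel sets $B\subseteq H_v$ that are saturated for $\approx_v$.

\begin{theorem}\label{thm:forest}
On a finite forest, the laws of paintboxes are exactly the laws of proper recursive paintboxes. Two proper recursive paintboxes $\eta,\eta'$ have the same law if and only if $\eta\approx_\top\eta'$.
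\end{theorem}

\begin{corollary}\label{cor:two}
For two levels $g<s$, the laws of $V$-coalescents are in bijection with the quadruples $(a_s,a_g,\nu_s,\nu_g)$ of Section~\ref{sec:examples} satisfying \eqref{eq:twolevel}. Here $\nu_s$ is a measure on the two-level paintboxes that produce some merger, taken up to the following operations: discarding colours and shared boxes of probability zero, relabelling the colours $k\ge1$, and relabelling the shared boxes of each colour.
\end{corollary}
\begin{proof}
We have $\cA=\{\emptyset,\{s\}\}$. On the forest $\{g\}$, a recursive paintbox is a sequence of box masses, and $\approx_\top$ forgets their order. So $E_{\{s\}}=\Delta\setminus\{0\}$. On $\{g<s\}$, the state of a species lists the masses of the gene boxes owned by $\top$ and of those owned by the species, and $\approx_s$ forgets the order of the latter. The paintbox is proper exactly when each gene box owned by $\top$ is used by species of only one colour, different from $*$. Indexing these boxes by pairs $(k,l)$ gives the two-level paintboxes, with $0$ in place of $*$, and $\approx_\top$ becomes the stated identification. Finally, \eqref{eq:int} becomes \eqref{eq:twolevel}.
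\end{proof}

\begin{remark}
The process is simple when $\nu$-almost every recipe has at most one non-singleton class per level. Then $\nu_g$ charges only sequences $(r,0,0,\dots)$. Under $\nu_s$ there are no private boxes, since they would appear in infinitely many species. There is one species colour, of mass $p>0$, and at most one shared box, whose mass has some law $\mu$. So $\nu_s$ is a measure on $(0,1]\times\cM_1([0,1])$, and we recover the main theorem of \cite{BDLS}, with its integrability conditions.
\end{remark}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Here we prove the direct part of the theorem. The converse is Proposition~\ref{prop:poisson}. Call a measure $\nu$ on $\cZ$ \emph{admissible} if it is $G$-invariant, $\nu(\{\mathbf 0\})=0$, and $\nu(M_e)<\infty$ for every pair $e$.

\begin{lemma}\label{lem:jump}
For every $V$-coalescent there is a unique admissible measure $\nu$ satisfying \eqref{eq:rates}.
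\end{lemma}
\begin{proof}
Let $\varrho_n$ be the state on the finite set $[n]^V$ in which two points are together at level $v$ when they agree on $\up v$. Its blocks are the lineages in $I_n$, so the states coarser than $\varrho_n$ are identified with the restrictions $\zeta=z_{|n}$ of recipes. Set
\begin{equation}\label{eq:cyl}
\nu(z_{|n}=\zeta)=q(\varrho_n,\zeta),\qquad\zeta\neq\mathbf 0_{|n}.
\end{equation}
By \eqref{eq:cons} these numbers are consistent in $n$. Kolmogorov's theorem gives compatible finite measures on the sets $\{z_{|n}\ne\mathbf 0_{|n}\}$, hence a measure $\nu$ on their union $\cZ\setminus\{\mathbf 0\}$. Each $\gamma\in G$ permutes $[n]^V$ and preserves $\varrho_n$ for large $n$. So $\nu$ is invariant, and therefore admissible.

Let $\pi\in\cN_n$, and let $\omega(i)\in[n]^V$ list the least elements of the blocks containing $i$. Choose $S\subseteq[n]$ with exactly one point in each fibre of $\omega$. Points of the same fibre are together at all levels, so a state coarser than $\pi$ is determined by its restriction to $S$. Moreover $\pi_{|S}$ is the pull-back of $\varrho_n$ by the injection $\omega:S\to[n]^V$. Applying \eqref{eq:cons} to the inclusion $S\to[n]$ and to $\omega$ gives \eqref{eq:rates}.

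For uniqueness, enumerate $[n]^V$, which turns $\varrho_n$ into a state $\pi$. The lineages $x^v_\pi(i)$ form a closed set isomorphic to $I_n$. By Lemma~\ref{lem:hom}, any invariant measure satisfying \eqref{eq:rates} thus satisfies \eqref{eq:cyl}.
\end{proof}

It remains to show that every admissible measure $\nu$ has a unique decomposition \eqref{eq:nu}. We fix such a measure. The following lemma is our way of applying de Finetti's theorem to it although it may be infinite.

Let $e_0$ be a pair, $F$ a finite closed set, and $K=F\cap\bar e_0$. We say that pairs $e_1,e_2,\dots$ are \emph{copies of $e_0$ over $F$} if there are isomorphisms $\varphi_k:\bar e_0\to\bar e_k$ fixing $K$ pointwise, and the sets $\bar e_k\setminus K$, $k\ge0$, are disjoint from each other and from $F$. Copies always exist. Indeed, if $F\cup\bar e_0\subseteq I_N$, we may take $\varphi_k(x)_w=x_w$ when $x|_w\in F$, and $\varphi_k(x)_w=x_w+kN$ otherwise.

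\begin{lemma}\label{lem:copies}
Let $(e_k)$ be copies of $e_0$ over $F$, and let $e\subseteq F$ be a pair. For $\nu$-almost every $z\in M_e\cap M_{e_0}$, the set of $k$ such that $e_k$ merges in $z$ has a positive asymptotic density.
\end{lemma}
\begin{proof}
Let $\tau$ be a permutation of $\{0,\dots,n\}$, and let $\varphi_0$ be the identity. The map equal to the identity on $F$ and to $\varphi_{\tau(k)}\circ\varphi_k^{-1}$ on $\bar e_k$ is an isomorphism of $F\cup\bar e_0\cup\dots\cup\bar e_n$ onto itself. By Lemma~\ref{lem:hom} it extends to an element of $G$, which fixes $e$. So the indicators of $M_{e_k}$, $k\ge0$, are exchangeable under the finite measure $\nu(\,\cdot\cap M_e)$. By de Finetti's theorem they have a limiting frequency, and they all vanish almost everywhere on the event that this frequency is zero.
\end{proof}

We next find where a jump takes place. For $z\neq\mathbf 0$, define the finite closed set
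\[
L(z)=\bigcap\{\bar e:\ e\text{ merges in }z\}.
\]

\begin{proposition}\label{prop:location}
For $\nu$-almost every $z$, exactly one of the following holds.
\begin{enumerate}[i)]
\item $z=z_e$ for a pair of siblings $e$.
\item There is a location $\alpha$ such that $L(z)=\bar\alpha$, only lineages inside $\alpha$ merge, and two merging pairs of siblings $e,e'$ satisfy $\bar e\cap\bar e'=\bar\alpha$.
\end{enumerate}
\end{proposition}
\begin{proof}
Fix one sequence of copies for each of the countably many choices of $(e_0,F)$, and discard all the corresponding null sets in Lemma~\ref{lem:copies}. Let $z\ne\mathbf 0$ be a remaining recipe, and $L=L(z)$.

\emph{Step 1: two pairs suffice to cut out $L$.} Fix a merging pair $e$, and choose a merging pair $e_0$ for which $J=\bar e\cap\bar e_0$ is minimal for inclusion. If $J\neq L$, there is a merging pair $e''$ with $J\not\subseteq\bar e''$. Infinitely many of the copies $e_k$ of $e_0$ over $\bar e''$ merge. The sets $\bar e_k\setminus(\bar e''\cap\bar e_0)$ are disjoint, so only finitely many of them meet $\bar e$. Hence some merging $e_k$ satisfies $\bar e\cap\bar e_k=J\cap\bar e''\subsetneq J$, contrary to minimality. Thus $\bar e\cap\bar e_0=L$. By \eqref{eq:sib} we may replace $e$ and $e_0$ by merging pairs of siblings with smaller closures. These closures still contain $L$, so their intersection is $L$.

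\emph{Step 2: if $\{x,y\}$ merges and $y\notin L$, then $L$ consists of strict ancestors of $y$.} Choose a merging pair $e$ with $y\notin\bar e$. Put $e_0=\{x,y\}$ and $F=(\bar e\cup\bar e_0)\setminus\{y\}$, which is closed. The copies of $e_0$ over $F$ have the form $\{x,y_k\}$, where the $y_k$ are distinct siblings of $y$. Infinitely many of them merge. By transitivity there are two disjoint merging pairs made of siblings of $y$. The intersection of their closures is the set of strict ancestors of $y$, and it contains $L$.

\emph{Step 3: the dichotomy.} Suppose first that every merging pair is contained in $L$. Then every merging pair has closure $L$. A pair is determined by its closure, so only one pair merges. It is a pair of siblings by \eqref{eq:sib}, and i) holds.

Otherwise, by Step 2, $L$ is a closed set of strict ancestors of a single lineage. So $L=\bar\alpha$ for a location $\alpha$, and $L$ contains at most one lineage per level. Any merging pair $\{x,y\}$ thus has a member outside $L$, say $y$. By Step 2, $y$ is inside $\alpha$. Then $L$ has no lineage at the level of $y$, so $x\notin L$, and $x$ is inside $\alpha$ too. Together with Step 1, this gives ii).

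The two cases exclude each other, since $L(z_e)=\bar e$ has two lineages at the same level.
\end{proof}

Let $\cZ_\alpha$ be the set of $z\ne\mathbf 0$ in the range of $\iota_\alpha$ with $L(z)=\bar\alpha$. These sets are disjoint, and $\gamma\cZ_\alpha=\cZ_{\gamma\alpha}$. For $\gamma\in G$ and $\alpha\in\N^A$, freezing the coordinates in $A$ at the value $\alpha$ in the definition of $\gamma$ gives an element $\gamma'\in G(V\setminus A)$ with
\begin{equation}\label{eq:equiv}
\gamma\circ\iota_\alpha=\iota_{\gamma\alpha}\circ\gamma'.
\end{equation}
The permutations $\gamma_{v,y}$ for $v\in A$ and for $v\notin A$ can be chosen separately. So for given $\alpha$, the element $(\gamma\alpha,\gamma')$ takes all values in $\N^A\times G(V\setminus A)$. It follows that the pull-back by $\iota_\alpha$ of the restriction of $\nu$ to $\cZ_\alpha$ does not depend on $\alpha\in\N^A$ and is $G(V\setminus A)$-invariant. Call it $m_A$. Likewise $a_v:=\nu(\{z_e\})<\infty$ is the same for all pairs of siblings $e$ of level $v$. Proposition~\ref{prop:location} now reads
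\begin{equation}\label{eq:split}
\nu=\sum_{v\in V}a_v\,\mathtt K_v+\sum_{A\in\cA}\sum_{\alpha\in\N^A}m_A\circ\iota_\alpha^{-1}.
\end{equation}

The measures $m_A$ may still be infinite. We make them finite by an invariant change of density. For $v\in V_A$, let $e^v_k$ be the pair of siblings of level $v$ in $V\setminus A$ with coordinates $2k-1$ and $2k$ at $v$, and with all other coordinates equal to $k$. For a recipe $z$ on $V\setminus A$, put
\[
\dens(z)=\sum_{v\in V_A}\liminf_{n\to\infty}\frac1n\,\#\{k\le n:\ e_k^v\text{ merges in }z\}.
\]

\begin{lemma}\label{lem:density}
The function $\dens$ is $G(V\setminus A)$-invariant, $m_A$-integrable, and positive $m_A$-almost everywhere.
\end{lemma}
\begin{proof}
Each element of $G(V\setminus A)$ fixes $e_k^v$ for large $k$, which gives invariance. By Fatou's lemma and invariance, $\int\dens\,dm_A\le\sum_v m_A(M_{e^v_1})<\infty$.

For positivity, fix $\alpha\in\N^A$ and view the $e_k^v$ as pairs inside $\alpha$. By Proposition~\ref{prop:location}, up to a null set $\cZ_\alpha$ is covered by the countably many sets $M_e\cap M_{e_0}$, where $e,e_0$ are pairs of siblings inside $\alpha$ with $\bar e\cap\bar e_0=\bar\alpha$. Let $v$ be the level of $e_0$. Apart from finitely many of them, the $e^v_k$ are copies of $e_0$ over $\bar e$. Lemma~\ref{lem:copies} concludes the proof.
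\end{proof}

We now need the finite invariant measures, and we use two published results. The first is the ergodic decomposition \cite{Var}. For a countable group acting measurably on a standard Borel space, the ergodic probability measures form a Borel set and are the extreme invariant probability measures, and every finite invariant measure is an integral of them in a unique way.

The second is the representation theorem of \cite{JLSY} (Theorem 1.3 of the arXiv version, where the order is reversed). Let $(X_\omega)_{\omega\in\N^V}$ be a random array with values in a Borel space. Suppose that its law is invariant under every bijection $\tau$ of $\N^V$ such that, for all up-sets $C$ and all $\omega,\omega'$, one has $\omega|_C=\omega'|_C$ if and only if $\tau(\omega)|_C=\tau(\omega')|_C$. Then there is a measurable function $h$ with
\begin{equation}\label{eq:jlsy}
(X_\omega)_{\omega\in\N^V}\overset{(d)}{=}\big(h((U_{\omega|_C})_C)\big)_{\omega\in\N^V},
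\end{equation}
where $C$ ranges over all up-sets, including the empty one, and the $U_\beta$ are independent and uniform. By Lemma~\ref{lem:hom}, such a $\tau$ agrees with an element of $G$ on any finite set. So $G$-invariance is enough to obtain \eqref{eq:jlsy}.

\begin{proposition}\label{prop:ergodic}
For any finite ordered set $V$, the ergodic $G$-invariant probability measures on $\cZ$ are exactly the laws of paintboxes. Each of them is the law of a proper paintbox.
\end{proposition}
\begin{proof}
The law $P$ of a paintbox is invariant, because $G$ permutes the variables $U_\beta$ compatibly with restriction. Some $\gamma\in G$ adds $n$ to all coordinates of all lineages in $I_n$. The restrictions of the recipe to $I_n$ and $\gamma I_n$ involve disjoint sets of variables, so they are independent. Approximating an invariant event $B$ by events depending on a window gives $P(B)=P(B)^2$.

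Conversely, let $z$ have an ergodic law $P$. Give its classes independent uniform marks, and let $Y_x$ be the mark of the class of $x$. Apply \eqref{eq:jlsy} to $X_\omega=(Y_{\omega|_v})_{v\in V}$, and write $h=(h_v)$. Let $\omega,\omega'$ agree on $\up v$ and differ at all other coordinates. The corresponding values of $h_v$ are almost surely equal, and they are conditionally independent given $(U_{\omega|_C})_{C\in\cU_v}$. Hence they are almost surely a function of these variables, and we may assume that
\[
Y_x=h_v\big((U_{x|_C})_{C\in\cU_v}\big)\qquad\text{for all $x$ of level $v$.}
\]
For almost every value of $U_\emptyset$, equality of marks defines a recipe with an invariant law. These laws average to $P$, so almost all of them equal $P$ by extremality. We fix such a value of $U_\emptyset$.

It remains to turn the marks into boxes. We use two facts about real random variables.
\begin{enumerate}[(a)]
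\item If $Y$ and $Y'$ are conditionally independent given $\cF$, then almost surely on $\{Y=Y'\}$, $Y$ is an atom of its conditional law given $\cF$.
\item If $S$ is a countable set enumerated by $\cF$-measurable variables, the same conclusion holds almost surely on $\{Y\in S\}$.
\end{enumerate}
Fact (a) follows from Fubini's theorem, and (b) follows by applying (a) to each element of $S$.

Fix a level $v$. For $C\in\cU_v$ and $\beta\in\N^C$, let $\cF_\beta$ be generated by the $U_{\beta|_D}$ with $D\subseteq C$. If $x|_C=\beta$, the conditional law of $Y_x$ given $\cF_\beta$ is obtained by integrating out the other arguments of $h_v$, so it depends on $x$ only through $\beta$. Let $S_\beta$ be its set of atoms. List them as $\xi_{\beta,1},\xi_{\beta,2},\dots$ by decreasing mass, breaking ties by position and completing a finite list with the value $2$.

We claim that almost surely the family $\{C\in\cU_v:Y_x\in S_{x|_C}\}$ is closed under intersection. Suppose that $Y_x=\xi_{x|_C,l}=\xi_{x|_D,l'}$. The last two variables are conditionally independent given $\cF=\cF_{x|_{C\cap D}}$. By (a), their common value is an atom of the conditional law of $\xi_{x|_C,l}$ given $\cF$. These atoms can be enumerated $\cF$-measurably, so (b) gives $Y_x\in S_{x|_{C\cap D}}$, as claimed. The family also contains $\up v$, so it has a least element $C(x)$. Give $x$ the colour $(C(x),l)$, where $l$ is the index of $Y_x$ in the list of $S_{x|_{C(x)}}$. This defines a Borel map $f_v$, the same for all $x$ of level $v$.

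Lineages in the same box clearly have the same mark. Conversely, let $B\in\cU_v$ be the largest up-set on which $x$ and $y$ agree. Then $Y_x$ and $Y_y$ are conditionally independent given $\cF_{x|_B}$. By (a), almost surely on $\{Y_x=Y_y\}$ we have $C(x)\subseteq B$. Hence $y|_{C(x)}=x|_{C(x)}$, and so $C(y)\subseteq C(x)$. By symmetry $C(x)=C(y)$, and $x$ and $y$ are in the same box. The boxes are thus the classes of $z$, and $f$ is a proper paintbox with law $P$.
\end{proof}

We can now finish the proof. By Lemma~\ref{lem:density} and Proposition~\ref{prop:ergodic} applied to $V\setminus A$, there is a unique finite measure $\Xi_A$ on paintbox classes such that
\[
\dens\cdot m_A=\int\Xi_A(d\theta)\,P_\theta .
\]
For $\Xi_A$-almost every $\theta$, only levels in $V_A$ merge under $P_\theta$. Under $P_\theta$ the events $M_{e^v_k}$, $k\ge1$, are independent with probability $\lambda_v(\theta)$, so $\dens=\lambda(\theta)$ almost surely. As $\dens>0$ almost everywhere, $\Xi_A$ is carried by $E_A$, and $m_A=\int\nu_A(d\theta)P_\theta$ with $\nu_A=\Xi_A/\lambda$. Together with \eqref{eq:split}, this proves \eqref{eq:int} and \eqref{eq:nu}.

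For uniqueness, consider any characteristics satisfying \eqref{eq:int}--\eqref{eq:nu}. The measure \eqref{eq:nu} is admissible (see the beginning of Section~\ref{sec:poisson}), so it is the measure of Lemma~\ref{lem:jump}. If $\theta\in E_A$, then for some $v$ infinitely many of the pairs $e_k^v$ merge $P_\theta$-almost surely. Seen inside $\alpha$, any two of them have closures meeting in $\bar\alpha$. So $P_{\theta,\alpha}$ is carried by $\cZ_\alpha$. This forces $a_v=\nu(\{z_e\})$ and $\int\nu_A(d\theta)P_\theta=m_A$. Multiplying the last identity by $\dens$ gives $\lambda\cdot\nu_A=\Xi_A$, which determines $\nu_A$.\qed

\section{Poissonian construction}\label{sec:poisson}

Take characteristics satisfying \eqref{eq:int}, and define $\nu$ by \eqref{eq:nu}. This measure is invariant by \eqref{eq:equiv} and does not charge $\mathbf 0$. A pair of siblings $e$ of level $v$ is inside exactly one $\alpha\in\N^A$ if $A\subseteq\Up v$, and inside none otherwise. Therefore
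\begin{equation}\label{eq:pairrate}
c_v:=\nu(M_e)=a_v+\sum_{A\in\cA:\,A\subseteq\Up v}\ \int_{E_A}\lambda_v(\theta)\,\nu_A(d\theta)<\infty .
\end{equation}
By \eqref{eq:sib}, $\nu$ is admissible.

Let $\Phi$ be a Poisson point process on $(0,\infty)\times\cZ$ with intensity $dt\otimes\nu$, and let $\pi\in\cN_\infty$. For each $n$, only finitely many atoms $(t,z)$ in a bounded time interval have $z_{|n}\ne\mathbf 0_{|n}$. Define $\cR^n$ by starting from $\pi_{|n}$ and setting $\cR^n(t)=\Coag(\cR^n(t-),z)$ at each of these atoms.

\begin{proposition}\label{prop:poisson}
The processes $\cR^n$ are the restrictions of a $V$-coalescent started from $\pi$, with rates \eqref{eq:rates}.
\end{proposition}
\begin{proof}
An atom with $z_{|m}=\mathbf 0_{|m}$ leaves every state of $\cN_m$ unchanged. So \eqref{eq:restr} gives $\cR^n_{|m}=\cR^m$ for $m\le n$, by induction on the atoms. The projective limit has nondecreasing c\`adl\`ag paths, and each $\cR^n$ is a Markov chain with rates \eqref{eq:rates}.

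Let $\varrho\in\cN_n$, and let $\sigma:[m]\to[n]$ be an injection. The map $x^v_{\sigma(\varrho)}(i)\mapsto x^v_\varrho(\sigma(i))$ is an isomorphism of finite closed sets, so it extends to some $\gamma\in G$. Then $\sigma(\Coag(\varrho,z))=\Coag(\sigma(\varrho),\gamma^{-1}z)$ for all $z$. The invariance of $\nu$ gives \eqref{eq:cons}, and Lemma~\ref{lem:proj} applies.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Proof of Theorem \ref{thm:forest}}\label{sec:forest}

The law of a recursive paintbox is invariant, and it is ergodic by the argument with disjoint windows. By Proposition~\ref{prop:ergodic} it is the law of a paintbox.

Conversely, let $f$ be a proper paintbox on the forest $W$. The up-sets contained in $\up v$ are $\emptyset$, which we call $\top$, and the sets $\up w$ with $w\ge v$. So $f_v$ is a function of one variable per level in $\up v$. We regard it as taking values in $\mathsf C_v$, by replacing all colours $(\up v,l)$ by $*$. Define maps $F_u:[0,1]^{\up u}\to H_u$ from the bottom up, with $\up\top=\emptyset$. The $v$-component of $F_u(\mathbf t)$ is the law of $(f_v(\mathbf t,U),F_v(\mathbf t,U))$, with $U$ uniform. Give each lineage $x$ of level $u$ the state $F_u((U_{x|_w})_{w\ge u})$. Colours and states are then generated as in the recursive paintbox $F_\top$, which is therefore proper and has the same law as $f$.

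We turn to the second assertion. The \emph{view} from a lineage $y$ of level $u$ consists of the partition of its strict descendants into boxes, together with the colours of those descendants whose box is owned by a strict ancestor of $y$. Its law $Q_u(\eta)$ depends only on the state $\eta$ of $y$, and does so measurably. This law is ergodic for the group of the forest $\{v:v<u\}$, again by the argument with disjoint windows. For a proper paintbox, the view from $\top$ is the recipe. So it suffices to prove, by induction from the minimal levels, that
\begin{equation}\label{eq:view}
\eta\approx_u\eta'\iff Q_u(\eta)=Q_u(\eta').
\end{equation}
This is trivial when $u$ is minimal. Assume it for all $v\in\ch(u)$.

The \emph{record} of a child of $y$ consists of its colour and the view from it. The records of the children are independent, and those of level $v$ have law
\[
R_v(\eta)=\int\eta_v(dc,d\xi)\ \delta_c\otimes Q_v(\xi).
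\]
They determine the view from $y$. In the other direction, they are determined by this view and the labels of the boxes owned by $y$.

By uniqueness of the ergodic decomposition, $R_v(\eta)=R_v(\eta')$ if and only if $\eta_v$ and $\eta'_v$ have the same image under $(c,\xi)\mapsto(c,Q_v(\xi))$. By induction, the fibres of $Q_v$ are the classes of $\approx_v$. If $B$ is a saturated Borel set, then $Q_v(B)$ and $Q_v(H_v\setminus B)$ are disjoint analytic sets. By Lusin's separation theorem \cite[Theorem 14.7]{Kec}, $B$ is the preimage under $Q_v$ of a Borel set. Hence \eqref{eq:approx} holds for all $v$, $c$ and $B$ if and only if
\begin{equation}\label{eq:records}
R_v(\varphi\eta)=R_v(\eta')\qquad\text{for all }v\in\ch(u).
\end{equation}
If \eqref{eq:records} holds for a renaming $\varphi$, then $Q_u(\eta')=Q_u(\varphi\eta)=Q_u(\eta)$, because renaming almost surely leaves the view unchanged.

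Conversely, suppose that $Q_u(\eta)=Q_u(\eta')$. Couple the two families of records so that they give the same view from $y$. By the strong law of large numbers, the following holds almost surely in each family. The labels of the nonempty boxes owned by $y$ are exactly the used labels, and each of these boxes meets the descendants of at least two children. Moreover, the empirical distributions of the records converge to their laws on each of the countably many cylinder sets.

Fix such an outcome. The boxes owned by $y$ can be recognized from the view: they are the boxes whose colour is not shown and which meet the descendants of two children. They are therefore the same in both families. Matching their labels gives, at each level, a bijection from the labels used by $\eta$ to those used by $\eta'$. This defines a renaming $\varphi$ that maps each record of the first family to the corresponding record of the second. Passing to the limit in the empirical distributions gives \eqref{eq:records}, and \eqref{eq:view} follows.\qed

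\section{Marginal coalescents -- Coming down from infinity}\label{sec:cdi}

Fix a level $v$, and suppose that a set $S\subseteq\N$ lies in a single block of $\cR^w(0)$ for each $w>v$. This remains true at all times, so the distinct lineages of level $v$ attached to the points of $S$ are always siblings. By \eqref{eq:rates}, the restriction of $\cR^v$ to $S$ is then a $\Xi$-coalescent, whose jump measure is the image of $\nu$ under restriction to one full family of siblings. We call it the \emph{marginal $v$-coalescent}. Its Kingman coefficient is $a_v$, and its pairs merge at the rate $c_v$ of \eqref{eq:pairrate}.

With two levels, the measure of the marginal species coalescent is the image of $\nu_s$ obtained by ranking $(p_k)_{k\ge1}$. That of the marginal gene coalescent is $\nu_g$ plus the image of $\nu_s(d\theta)\sum_kp_k\,\mu_k(d\bb,d\br)$ obtained by ranking the terms of $\bb$ and $\br$ together. In both cases the zero sequence is discarded.

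A $\Xi$-coalescent \emph{comes down from infinity} if, started from singletons, it almost surely has finitely many blocks at every positive time. By consistency it then does so from any initial partition.

\begin{proposition}\label{prop:cdi}
Let $v\in V$. We have $\P_\pi(|\cR^v(t)|<\infty)=1$ for all $\pi$ and all $t>0$ if and only if the marginal $w$-coalescent comes down from infinity for every $w\ge v$.
\end{proposition}
\begin{proof}
Let $w\ge v$. Start with one block at the levels strictly above $w$ and with singletons at all other levels. Then $\cR^w$ is the marginal $w$-coalescent and $|\cR^w(t)|\le|\cR^v(t)|$. This proves necessity.

For sufficiency, use induction from the maximal levels. At time $t/2$, each $\cR^w$ with $w>v$ has finitely many blocks, so their common refinement has finitely many blocks $S$. By the Markov property, after time $t/2$ the restriction of $\cR^v$ to each $S$ is a marginal $v$-coalescent. It therefore has finitely many blocks at time $t$.
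\end{proof}

This reduces the question to one partition. There, explicit criteria are known for $\Lambda$-coalescents \cite{SchCDI} and for $\Xi$-coalescents under a regularity condition \cite{SchXi,Lim}; we do not address the remaining case.

Our last result concerns two levels, when the species need not come down from infinity. Let $N(t)$ be the number of gene blocks in the species containing $1$, and put
\[
\kappa=\int\nu_s(d\theta)\sum_{k\ge1}p_k .
\]
For simple processes whose marginal measures have no atom at $1$, the result is contained in \cite[Section 6]{BDLS}, and we adapt the proof given there.

\begin{proposition}
Assume that the marginal gene coalescent comes down from infinity. For every initial state and every $t>0$, almost surely,
\[
N(t)<\infty\iff \kappa<\infty\ \text{ or }\ |\cR^s(t)|<\infty .
\]
\end{proposition}
\begin{proof}
If $a_s>0$, the species come down from infinity \cite{SchXi}, and Proposition~\ref{prop:cdi} applies. So assume $a_s=0$, and use the construction of Section~\ref{sec:poisson}. Almost surely, for every rational $t'<t$, the genes that are in the species of $1$ at time $t'$ form finitely many blocks at time $t$. Hence $N(t)<\infty$ as soon as the species of $1$ is constant on some interval $[t',t]$ with $t'<t$.

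This happens if $\kappa<\infty$, since $\kappa$ is the rate of the atoms in which the species lineage $1$ merges. It also happens almost surely on $\{|\cR^s(t)|<\infty\}$. To see this, we may assume that there are initially infinitely many species. By the Markov property, the monotone function $t\mapsto\P(|\cR^s(t)|=\infty)$ is multiplicative, hence continuous on $(0,\infty)$. So on the event in question the number of species is already finite before time $t$. From then on the species form a finite Markov chain, which almost surely does not jump at the fixed time $t$.

Now let $\kappa=\infty$. Fix $m\ge2$, $\delta\in(0,t)$ and $\varepsilon>0$. The atoms in which the species lineage $1$ has a colour $k\ge1$ with $p_k\ge\varepsilon$ occur at rate
\[
\kappa_\varepsilon=\int\nu_s(d\theta)\sum_{k\ge1}p_k\mathbf 1_{\{p_k\ge\varepsilon\}}.
\]
This rate is finite by \eqref{eq:twolevel} and tends to infinity as $\varepsilon\to0$. Take $\varepsilon$ so small that it is positive, and let $T$ be the time of the first such atom after $t-\delta$.

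On $\{|\cR^s(T-)|=\infty\}$, infinitely many species merge with the species of $1$ at time $T$. Select the first $m$ of them, and the first gene in each. Given $\theta$ and the colour $k$, two given selected genes merge at time $T$ with probability
\[
\sum_l\Big(\int b_l\,d\mu_k\Big)^2\le\int\|\bb\|^2\,d\mu_k .
\]
Averaging over the law of the atom and using \eqref{eq:pairrate} bounds this probability by $c_g/\kappa_\varepsilon$. After time $T$ the selected genes are in the same species, so each pair of them merges at rate $c_g$. Consequently
\[
\P\big(N(t)<m,\ |\cR^s(t)|=\infty\big)\le e^{-\delta\kappa_\varepsilon}+\binom m2\,c_g\Big(\frac1{\kappa_\varepsilon}+\delta\Big).
\]
Letting $\varepsilon\to0$ and then $\delta\to0$ shows that this probability is zero for every $m$.
\end{proof}

\end{document}
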